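\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
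\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\title{Lifting divisors on an arbitrary metric graph to vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve with totally split reduction over a complete valued field. We prove that every rational divisor on the skeleton of $C$ lifts, with the same Baker-Norine rank, to a semistable vector bundle whose rank depends only on the genus. Thus the specialization inequality, which is often strict for line bundles, is always attained by vector bundles. We also prove that every limit linear series on a curve of compact type regenerates to a vector bundle on every regular smoothing.
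\end{abstract}

\maketitle

\section{Introduction}

Baker's specialization lemma \cite{Baker08} bounds the rank of a line bundle on a curve~$C$ by the Baker-Norine rank \cite{BN07} of a divisor on the skeleton~$\Gamma$. The lifting problem asks for a converse. Cartwright, Jensen, and Payne proved one when $\Gamma$ is a generic chain of loops and the residue field is infinite \cite{CJP15}, and there are further positive results for hyperelliptic curves, for curves of genus~$3$, and for certain divisors on other chain-like graphs \cite{KY15, He19, JR21}. In general the converse fails badly. Some divisors of rank~$1$ lift to no curve at all \cite{ABBR15}, and the lifting problem in rank~$2$ can encode any system of polynomial equations over~$\ZZ$ \cite{Cartwright15}. Caporaso's proposal to recover the Baker-Norine rank from line bundles on nodal curves \cite{Caporaso13} also has counterexamples \cite{CLM15}. In this paper we show that the converse holds for every graph, every divisor, and every totally split curve with the given skeleton, once line bundles are replaced by vector bundles.

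Let $K$ be a field that is complete for a nontrivial nonarchimedean valuation. Let $C$ be a smooth projective curve of genus $g \geq 2$ over~$K$ with totally split reduction, and let $\Gamma$ be its minimal skeleton. A point or divisor on~$\Gamma$ is \emph{rational} if it is rational over the value group. We need to say what it means for a vector bundle to lift a divisor, and to lift its rank.

\begin{definition}\label{Def:Lift}
A nonzero vector bundle $E$ of rank $n$ on $C$ is a \emph{lift} of a rational divisor $D$ on~$\Gamma$ if there is a semistable model $X$ with skeleton~$\Gamma$, whose vertices include the support of~$D$, and an extension of $E$ to a vector bundle $\cE$ on~$X$ such that
\[
\cE|_{X_v} \cong \cO_{\PP^1}(D(v))^{\oplus n}
\]
for every component $X_v$ of the special fiber.

The \emph{Baker-Norine rank} $r(E)$ is the largest integer $r$ such that $E(-Z)$ has a nonzero section for every effective divisor $Z$ of degree~$r$ on~$C_{\overline K}$. It is $-1$ if $E$ has no nonzero sections.
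\end{definition}

\noindent For a line bundle these are the usual notions, and $r(E) = h^0(E)-1$. We check in Section~\ref{Sec:Specialization} that a lift of $D$ is semistable, that it determines the class of~$D$, and that it satisfies $r(E) \leq r(D)$. Our main result is that equality can always be achieved.

\begin{theorem}\label{Thm:Main}
There is an integer $n = n(g)$, depending only on~$g$, such that every rational divisor $D$ on $\Gamma$ lifts to a vector bundle $E$ of rank~$n$ on~$C$ with $r(E) = r(D)$. If $K$ is algebraically closed, then $D$ also has a stable lift, of rank at most~$n$, with $r(E) = r(D)$.
\end{theorem}

\noindent There is no hypothesis on the graph, its edge lengths, or the residue field, and $E$ is defined over~$K$. In particular, the obstruction from finite residue fields in \cite[Ex.~1.3]{CJP15} disappears.

The theorem gives an algebraic description of every tropical Brill-Noether locus. Let $W^r_{d,n}(C)$ be the set of semistable bundles of rank~$n$ and degree~$nd$ with $r(E) \geq r$. It is closed in the moduli stack of semistable bundles, and $W^r_{d,1}(C) = W^r_d(C)$.

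\begin{corollary}\label{Cor:Loci}
For $n = n(g)$ and all $r$ and $d$, the divisor classes on $\Gamma$ that lift to $W^r_{d,n}(C)$ are exactly the rational classes in $W^r_d(\Gamma)$.
\end{corollary}

\noindent For line bundles, the corresponding question was raised in \cite[Question~1.5]{CJP15} at points where $W^r_d(\Gamma)$ has the expected dimension. Corollary~\ref{Cor:Loci} needs no assumption on the dimension. The price is that the rank of the bundle must grow with the genus.

\begin{example}\label{Ex:Star}
Let $\Gamma$ consist of $g \geq 3$ loops, each joined by a bridge to a central vertex~$v$, and let $K$ be algebraically closed of residue characteristic~$0$. The divisor $2v$ has rank~$1$, but no curve with this skeleton is hyperelliptic \cite[Sec.~4]{ABBR15}. Suppose $E$ lifts $2v$ and $r(E) = 1$. Then $E$ has sections $s_0, \ldots, s_m$ that are independent over $K$ and dependent over $K(C)$. Choose them with $m$ minimal. They generate a subsheaf of rank~$m$, whose determinant $A$ has degree at most $2m$ by semistability. The coefficients of the relation among the $s_i$ are $m+1$ sections of~$A$, which are independent by minimality. Clifford's theorem and Riemann-Roch now force $m \geq g-1$. Hence $n(g) \geq g-1$.
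\end{example}

The regeneration theorem of Eisenbud and Harris \cite[Thm.~3.4]{EH86} smooths a limit linear series provided that it moves in a family of the expected dimension, and without this proviso a limit linear series need not be smoothable. Here too, vector bundles remove the hypothesis.

\begin{theorem}\label{Thm:Regeneration}
Let $X$ be a regular smoothing of a curve $X_0$ of compact type over a complete discrete valuation ring with algebraically closed residue field, and let $(L_v, W_v)$ be any limit $g^r_d$ on~$X_0$, crude or refined. After a finite base change, there is a vector bundle $E$ on the generic fiber, of some rank~$n$, such that $r(E) \geq r$ and the aspect of $E$ on each component $X_v$ is $L_v^{\oplus n}$.
\end{theorem}

\noindent The last condition means that $E$ extends to a bundle that restricts to $L_v^{\oplus n}$ on $X_v$, and to $n$ copies of a line bundle of degree~$0$ on each other component. The theorem has content even when $X_0$ is smooth, where it applies to every linear series and every deformation of the curve, including lifts to characteristic~$0$. One case of it is classical. If $X_0$ is hyperelliptic, then the dual of the kernel of $H^0(\omega) \otimes \cO \to \omega$ has rank $g-1$, has $g$ sections, and specializes to $g-1$ copies of the~$g^1_2$.

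Our proof of Theorem~\ref{Thm:Main} gives no explicit value for $n(g)$, and the two theorems treat only the two extreme kinds of semistable reduction. We leave the following questions open.

\begin{question}
Can $n(g)$ be bounded by a polynomial in $g$?
\end{question}

\begin{question}
For a curve with arbitrary semistable reduction, which divisors on the metrized complex of \cite{AB15} lift to vector bundles with the same Baker-Norine rank?
\end{question}

The proof of Theorem~\ref{Thm:Main} runs as follows. We fix any line bundle $L$ lifting~$D$, and look for $E$ in the form $L \otimes U^\vee$, where $U$ lifts the zero divisor. What we need is a nonzero map $U \to L(-Z)$ for every effective $Z$ of degree~$r$. Sections on the special fiber are usually obstructed. The first observation, Lemma~\ref{Lem:Domination}, is that a \emph{surjection} from a vector bundle onto a given sheaf is never obstructed if the source is allowed to deform. It follows that any sheaf that is globally generated on each component of the special fiber is a quotient of a bundle that is trivial on each component.

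When $Z$ is supported on the vertices of~$\Gamma$, an effective divisor equivalent to $D-Z$ provides such a sheaf. These finitely many sheaves must then be assembled into a single family over all of~$C^r$. We do this in Section~\ref{Sec:Elimination} by eliminating one point at a time: the combinations of the previous sheaves that vanish at a new point remain positive enough on each component, because one of those sheaves has a chip to spare there. Finally, Serre vanishing replaces the family by a single sheaf on the model. The construction is carried out over a base of finite type, which gives the uniform bound on the rank.

For pencils the construction can be made explicit, and it gives a statement involving only the number of sections.

\begin{proposition}\label{Prop:Pencils}
Suppose $K$ is discretely valued with infinite residue field, and let $G$ be the dual graph of the minimal regular model of~$C$, with $\epsilon$ edges. A divisor on $G$ has positive rank if and only if it has a lift $E$ with $h^0(E) > \operatorname{rank} E$, and then $E$ can be chosen of rank $2\epsilon - 1$. In particular, the gonality of $G$ is the least slope of a lift with more sections than its rank.
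\end{proposition}

\begin{remark}
The proof of Theorem~\ref{Thm:Main} uses only divisors $Z$ supported on the vertices of a loopless model. It therefore gives an algebraic proof, for rational divisors, of Luo's theorem that these vertices determine the rank \cite{Luo11}. Our elimination step is modeled on the tropical linear combinations that can be used to prove his theorem, and on the kernel bundles of \cite{PR88}.
\end{remark}

\begin{remark}
Bundles that are trivial on every component of the special fiber are familiar from the study of Schottky representations and $p$-adic parallel transport \cite{Faltings83, DW05}. Gross, Ulirsch, and Zakharov define vector bundles on metric graphs, with a Baker-Norine rank of their own \cite{GUZ22}. Here the bundles live on the algebraic curve, and the tropical object is an ordinary divisor.
\end{remark}

\section{Vector bundles on totally degenerate curves}

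In this section we fix conventions for models, prove the specialization inequality for lifts, and treat the case of pencils.

\subsection{Models and line bundles}\label{Sec:Models}

Let $R$ be the valuation ring of~$K$, with residue field~$k$ and value group~$\Lambda \subset \RR$. A \emph{model} of $C$ is a flat projective $R$-scheme $X$ with generic fiber~$C$, whose special fiber $X_0$ is a nodal curve with $k$-rational nodes and smooth, geometrically connected components~$X_v$. We say $C$ has \emph{totally split reduction} if it has a model in which every $X_v$ is isomorphic to~$\PP^1_k$.

A \emph{vertex set} is a finite set $V$ of rational points of~$\Gamma$ that contains all points of valence at least~$3$ and makes $\Gamma$ into a graph without loop edges. Each vertex set is the set of components of a model, and an inclusion of vertex sets gives a morphism of models that contracts chains of rational curves. Near the node corresponding to an edge~$e$, the model is \'etale locally given by $xy = a$, where $\val(a)$ is the length of~$e$. A new vertex at distance $\val(b)$ along $e$ is obtained by blowing up $(x,b)$. The condition in Definition~\ref{Def:Lift} is preserved by enlarging the vertex set, so tensor products, duals, and exterior powers of lifts are lifts.

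For a piecewise linear function $\psi$ on $\Gamma$ with integer slopes, the coefficient of $\ddiv \psi$ at a point is the sum of the incoming slopes. We use the following standard facts.
\begin{enumerate}
\item Every divisor on $V$ is the multidegree of a line bundle on~$X$, since line bundles on a curve are unobstructed. A line bundle on a finer model that has degree~$0$ on the contracted components descends to~$X$.
\item If $\ddiv \psi$ is supported on~$V$, then it is the multidegree of a Cartier divisor supported on the special fiber. This divisor is defined near each node by a monomial $cx^m$ with $c \in K^*$.
\item If $z$ is a rational point in the interior of an edge~$e$, then there is a point $\sigma \in C(K)$ such that $\cO_C(\sigma)$ lifts~$z$ and the closure of $\sigma$ in $X$ passes through the node corresponding to~$e$. It is given by $x = b$ for a suitable $b \in R$.
\end{enumerate}
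By (1), every rational divisor $D$ lifts to some line bundle~$L$. By (1) and (2), if $D' \sim D$ is supported on~$V$, then $L$ extends to a line bundle of multidegree $D'$ on~$X$.

\subsection{The specialization inequality}\label{Sec:Specialization}

\begin{proposition}\label{Prop:Specialization}
If $E$ is a lift of $D$, then $r(E) \leq r(D)$.
\end{proposition}

\begin{proof}
By semicontinuity, $r(E)$ does not change under field extension, so we may assume that $K$ is algebraically closed and $\Lambda = \RR$. Suppose first that $E$ has a nonzero section~$s$. The extension $\cE$ defines a norm on $E$ over the analytification of~$C$, and we let $\psi$ be the restriction of $-\log \|s\|$ to~$\Gamma$. We claim that
\begin{equation}\label{Eq:Effective}
D + \ddiv \psi \geq 0.
\end{equation}
Trivialize $\cE$ near a node. Along the corresponding edge, $\psi$ is the minimum of the valuations of the coordinates of~$s$. These coordinates are regular on the annulus over the node, so $\psi$ is concave and piecewise linear with integer slopes. This proves (\ref{Eq:Effective}) away from the vertices.

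At a vertex~$v$, scale $s$ so that $\psi(v) = 0$. Its reduction $\tilde s$ is a nonzero rational section of $\cO(D(v))^{\oplus n}$ on $X_v$ that is regular away from the nodes. By the slope formula \cite[Thm.~5.15]{BPR13}, applied to each coordinate, the order of $\tilde s$ at a node is the outgoing slope of $\psi$ along the corresponding edge. A nonzero rational section of $\cO(D(v))$ has total order $D(v)$, so these slopes add up to at most~$D(v)$. This proves (\ref{Eq:Effective}).

Now let $Z$ be an effective divisor of degree $r(E)$ on~$\Gamma$. Enlarge the vertex set to contain its support, and choose an effective divisor $\widetilde Z$ on $C$ with $Z(v)$ points reducing to the smooth locus of each~$X_v$. Then $E(-\widetilde Z)$ lifts $D-Z$ and has a nonzero section, so $D - Z$ is equivalent to an effective divisor.
\end{proof}

\begin{proposition}\label{Prop:Stable}
A lift $E$ of $D$ is semistable of slope $\deg D$, and it determines the class of~$D$. If $K$ is algebraically closed, then some stable subquotient $E'$ of $E$ is a lift of $D$ with $r(E') \geq r(E)$.
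\end{proposition}

\begin{proof}
We may assume $K$ is algebraically closed. The slope can be computed on the special fiber. If $E$ also lifts~$D'$, then $E \otimes E^\vee$ lifts the degree~$0$ divisor $D - D'$ and has a nonzero section, so $D \sim D'$.

Let $F \subset E$ be a subbundle of rank $m$, with $0 < m < n$. The line bundle $\det F$ lifts some divisor~$D'$, and the inclusion gives a nonzero section $s$ of $\bigwedge^m E \otimes (\det F)^{-1}$. Hence $mD - D'$ is equivalent to an effective divisor, and $E$ is semistable.

If $F$ has the same slope as~$E$, then $D' \sim mD$, so $\det F$ extends to a line bundle $\cN$ of multidegree~$mD$. The bundle $\bigwedge^m \cE \otimes \cN^{-1}$ is trivial on each component, and (\ref{Eq:Effective}) shows that $\|s\|$ is constant on~$\Gamma$. After scaling, $s$ extends to a section on $X$ that is nonzero on each component, and therefore vanishes nowhere. It satisfies the Pl\"ucker relations, so $F$ extends to a subbundle of $\cE$ with determinant~$\cN$. A subbundle of $\cO(D(v))^{\oplus n}$ of slope $D(v)$ is a direct summand. Thus $F$ and $E/F$ are both lifts of~$D$. Since $C^r$ is irreducible for every~$r$, one of them has Baker-Norine rank at least~$r(E)$. We conclude by induction on~$n$.
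\end{proof}

\subsection{Pencils}

The following argument is not needed for Theorem~\ref{Thm:Main}, but it shows the role of the spare chip in its simplest form.

\begin{proof}[Proof of Proposition~\ref{Prop:Pencils}]
If $h^0(E) > \operatorname{rank} E$ then $r(E) \geq 1$, so one direction follows from Proposition~\ref{Prop:Specialization}. Suppose $r(D) \geq 1$, and let $L$ be a line bundle lifting~$D$. For each vertex~$u$, of valence~$\nu_u$, choose an effective divisor $D_u \sim D$ on $G$ with $D_u(u)$ as large as possible, and extend $L$ to a line bundle $\cL_u$ of multidegree~$D_u$. Note that $D_u(u) \geq 1$, and that $D_u(v) \leq D_v(v)$ for all~$v$.

Let $\cN$ be a line bundle of degree $D_v(v) + \nu_v - 1$ on each~$X_v$. Then $\cN \otimes \cL_u^{-1}$ has degree at least $\nu_v - 1$ on each~$X_v$, with equality for $v = u$. Its sections on each component can take arbitrary values at the nodes, so it has no higher cohomology on $X_0$ and each of its sections on $X_u$ extends to~$X$. Extending a basis for each~$u$ gives an exact sequence
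\[
0 \to \cG \to \bigoplus_u \cL_u^{\oplus \nu_u} \to \cN \to 0,
\]
where $\cG$ is a vector bundle of rank $2\epsilon - 1$. Restrict to $X_v$ and twist by $\cO(-1)$. Since $D_v(v) \geq 1$, the summand with $u = v$ is already surjective on global sections. Hence $H^1(\cG|_{X_v}(-1)) = 0$, and $\cG|_{X_v}$ is a sum of line bundles of nonnegative degree.

An elementary modification along a section of $X$ through a smooth $k$-point of $X_v$ lowers any chosen one of these degrees by~$1$, and does not affect the other components. Repeating this, we obtain a locally free subsheaf $\cU \subset \cG$ of the same rank that is trivial on every component. Then $E = L \otimes \cU_K^\vee$ lifts~$D$, and the inclusion $\cU_K \subset L^{\oplus 2\epsilon}$ gives $2 \epsilon$ sections of~$E$. A linear relation among them would identify $\cG_K$ with the kernel of a surjection $L^{\oplus 2\epsilon} \to L$. This is impossible, because $\deg \cN_K > \deg L$.
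\end{proof}

\section{Lifting divisors}

We now prove Theorem~\ref{Thm:Main}. On a product $S \times X$ of a parameter space and a curve, we write $q$ for the projection to $S$ and $p$ for the projection to~$X$. On $C^r \times C$, with coordinates $(x_1, \ldots, x_r, y)$, we write $\Delta_i$ for the divisor $y = x_i$.

\subsection{Bundles that are trivial on every component}

In this subsection $X$ is any model, with components of any genus.

\begin{lemma}\label{Lem:Domination}
Let $\cG$ be a finitely presented sheaf on $X$ whose restriction to each $X_v$ is generated by $n$ global sections. Then $\cG$ is a quotient of a vector bundle $\cU$ of rank $n$ on $X$ whose restriction to each $X_v$ is trivial.
\end{lemma}

\begin{proof}
We first work on~$X_0$. Choose surjections $\pi_v \colon \cO_{X_v}^{\oplus n} \to \cG|_{X_v}$. For each node~$z$, the fiber of $\cG$ at $z$ has dimension at most~$n$, so there is a surjection $\pi_z \colon \cO^{\oplus n} \to \cG|_{X_0}$ on a neighborhood $N_z$ of $z$ in~$X_0$. We take $N_z$ to contain no other node and to meet only the two components through~$z$. Over a local ring, any two surjections from the same finite free module onto a given module differ by an automorphism of the source. After shrinking~$N_z$, we therefore have invertible matrices $\gamma_{z,v}$ on $N_z \cap X_v$ with $\pi_z|_{X_v} = \pi_v \circ \gamma_{z,v}$.

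Use the $\gamma_{z,v}$ to glue the trivial bundle on each $N_z$ to the trivial bundle on the smooth locus of~$X_0$. Distinct sets $N_z$ meet only in the smooth locus, so there is no cocycle condition to check. The resulting bundle surjects onto $\cG|_{X_0}$, and it is trivial on $X_v$ because $\gamma_{z,v}$ is regular and invertible at~$z$.

By finite presentation, this bundle and surjection extend over $R/\varpi$ for some nonzero $\varpi$ in the maximal ideal. Suppose they have been extended over $R/\varpi^m$. Cover $X \otimes R/\varpi^{m+1}$ by two affine open sets. On these, lift the bundle to bundles $\cU'$ and $\cU''$, and lift the surjection to maps $\pi'$ and~$\pi''$, which are again surjective. On the overlap, lift the gluing map to an isomorphism $\gamma \colon \cU' \to \cU''$. The difference $\pi''\gamma - \pi'$ takes values in $\varpi^m \cG/\varpi^{m+1}\cG$, which is $\pi''(\varpi^m \cU'')$. Since $\cU'$ is projective on the affine overlap, this difference equals $\pi'' h$ for some $h \colon \cU' \to \varpi^m \cU''$. Gluing by $\gamma - h$ extends the bundle and the surjection over $R/\varpi^{m+1}$.

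We obtain a compatible system of surjections from vector bundles. It algebraizes by Grothendieck's existence theorem, which holds over complete valuation rings of rank~$1$ \cite[Ch.~I, Secs.~9--10]{FK18}.
\end{proof}

\begin{corollary}\label{Cor:Criterion}
Let $\cG$ and $\cU$ be as in Lemma~\ref{Lem:Domination}, and let $L$ be a line bundle on~$C$. Suppose there is a line bundle $\cN$ on $C^r$ and a nonzero map
\[
p^* \cG_K \to (\cN \boxtimes L)(-\Delta_1 - \cdots - \Delta_r)
\]
on $C^r \times C$. Then $r(L \otimes \cU_K^\vee) \geq r$.
\end{corollary}

\begin{proof}
The composition with the surjection from $p^*\cU_K$ is a nonzero map of vector bundles. It restricts to a nonzero map $\cU_K \to L(-Z)$ for general $Z \in C^r(\overline K)$. By semicontinuity, such a map exists for every~$Z$.
\end{proof}

We will obtain $\cG$ from a family of sheaves, as follows. Let $S \subset \PP^m$ and $\cX$ be projective over a Noetherian base, and let $\cF$ be a coherent sheaf on $S \times \cX$. Then $\cF$ is the sheaf associated to a finitely generated graded $\cO_{\cX}[T_0, \ldots, T_m]$-module $M = \bigoplus M_N$. For large~$N$ there is a surjection
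\begin{equation}\label{Eq:Graded}
p^* M_N \to \cF \otimes q^*\cO(N).
\end{equation}
If $Y$ is a curve in a fiber of $\cX$, and $S_0$ is the corresponding fiber of~$S$, then $M|_Y$ is a graded module for $\cF|_{S_0 \times Y}$. By Serre's theorem,
\begin{equation}\label{Eq:Serre}
M_N|_Y \cong p_*\big(\cF|_{S_0 \times Y} \otimes q^*\cO(N)\big) \qquad \text{for } N \gg 0.
\end{equation}

\subsection{Sheaves from effective divisors}

We return to the totally split case. Let $X$ be the model with vertex set~$V$. A coherent sheaf $F$ on $\PP^1$ is the direct sum of a torsion sheaf and line bundles, and we write $F \geq m$ if all of these line bundles have degree at least~$m$. Equivalently, $F(-m)$ is globally generated, or $H^1(F(-m-1)) = 0$.

An effective divisor on $\Gamma$ may have chips in the interiors of edges. We record these by sheaves that are not locally free at the nodes, so that the model stays fixed.

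\begin{lemma}\label{Lem:Base}
Let $L$ be a line bundle lifting~$D$, and let $Z$ be an effective divisor on $V$ such that $D - Z$ is equivalent to an effective divisor. Then there is a sheaf
\[
\cF_Z = \cP \otimes \cJ_1 \otimes \cdots \otimes \cJ_a
\]
on $X$ with generic fiber $L$, such that $\cF_Z|_{X_v} \geq Z(v)$ for all~$v$. Here $\cP$ is a line bundle of nonnegative multidegree, each $\cJ_i$ is the ideal of a section of~$X$, and $a$ is at most the number of edges.
\end{lemma}

\begin{proof}
Let $F \sim D - Z$ be reduced with respect to some vertex \cite{Luo11}. Then $F$ is effective, it has at most one chip in the interior of each edge, and the edges with no interior chip form a connected spanning subgraph. Write $F = D - Z + \ddiv \psi$. Following this subgraph, we see that the values of $\psi$ at the vertices agree modulo~$\Lambda$. On each remaining edge, the position of the chip is congruent modulo $\Lambda$, up to sign, to the difference of the values of $\psi$ at the endpoints. Hence $F$ is rational.

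Write $F = F_V + z_1 + \cdots + z_a$, where $F_V$ is supported on $V$ and $z_i$ is in the interior of an edge with endpoints $u_i$ and~$v_i$. Let $z_i'$ be the reflection of $z_i$ in the midpoint of its edge, so that $z_i + z_i' \sim u_i + v_i$. Choose $\sigma_i \in C(K)$ over $z_i'$ as in Section~\ref{Sec:Models}, and let $\cJ_i$ be the ideal of its closure. The line bundle $L(\sigma_1 + \cdots + \sigma_a)$ extends to a line bundle $\cP$ on $X$ of multidegree
\[
Z + F_V + \sum_i (u_i + v_i).
\]
Modulo torsion, $\cJ_i|_{X_v}$ is $\cO(-1)$ if $v$ is $u_i$ or~$v_i$, and is trivial otherwise. Therefore $\cF_Z|_{X_v}$ modulo torsion has degree $Z(v) + F_V(v)$.
\end{proof}

\subsection{Elimination}\label{Sec:Elimination}

Let $\cX$ be a projective scheme over a Noetherian scheme~$B$, and let $V$ be a nonempty finite set. Products are taken over~$B$. Suppose we are given a coherent sheaf $\cF_Z$ on $\cX$ for every effective divisor $Z$ of degree $r$ on~$V$. By induction on $j$, we define a coherent sheaf $\cF_Z$ on $\cX^j \times \cX$ for every effective $Z$ of degree $r - j$.

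For $u \in V$, let $\cA_u$ be the pullback of $\cF_{Z+u}$ under the map $\cX^j \times \cX \to \cX^{j-1} \times \cX$ that forgets~$x_j$. Let $\delta \colon \cX^j \to \cX^j \times \cX$ be the section $y = x_j$, and put $\cB_u = \delta^*\cA_u$. We define $\cF_Z$ by the exact sequence
\begin{equation}\label{Eq:Elimination}
0 \to \cF_Z \to \bigoplus_{u \in V} \Big( \cA_u \otimes q^* \bigotimes_{w \neq u} \cB_w \Big) \to \delta_* \bigotimes_{w \in V} \cB_w \to 0.
\end{equation}
On each summand the last map is restriction to the section~$\delta$, so each summand surjects by itself. The construction ends with a single sheaf $\cF_0$ on $\cX^r \times \cX$.

Kernels do not commute with base change. However, any pullback of (\ref{Eq:Elimination}) is right exact, and its first map is an isomorphism away from the section. This is all that we use in the next two propositions, which describe $\cF_0$ on the special and generic fibers.

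\begin{proposition}\label{Prop:Special}
Let $Y \cong \PP^1_k$ be a closed subscheme of the fiber $\cX_k$ over a $k$-point of~$B$, and let $v \in V$. Suppose $\cF_Z|_Y \geq Z(v)$ for every $Z$ of degree~$r$. Then $\cF_0|_{s \times Y} \geq 0$ for every point $s$ of $\cX_k^r$ with values in a field.
\end{proposition}

\begin{proof}
We show by induction on $j$ that $\cF_Z|_{s \times Y} \geq Z(v)$ for every $Z$ of degree $r-j$ and every point $s$ of~$\cX_k^j$. Put $m = Z(v)$. Restricting (\ref{Eq:Elimination}) to $s \times Y$ and twisting by $\cO(-m-1)$ gives an exact sequence
\[
F \to \bigoplus_u A_u \to T \to 0
\]
of sheaves on~$\PP^1$. The kernel of the first map has finite support. The sheaf $T$ is a vector space placed at the point~$x_j$, and is zero if $x_j$ is not on~$Y$.

Each $A_u$ is a direct sum of copies of a restriction of $\cF_{Z+u}$, twisted by $\cO(-m-1)$. By induction, $A_u \geq -1$ for all~$u$, and $A_v \geq 0$. The first inequality gives $H^1(A_u) = 0$. The second says that $A_v$ is globally generated. Since $A_v$ surjects onto~$T$, it follows that $H^0(A_v) \to H^0(T)$ is surjective. Hence the image of $F$ has vanishing~$H^1$, and so does~$F$.
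\end{proof}

\begin{proposition}\label{Prop:Generic}
Suppose the fiber of $\cX$ over a $K$-point of $B$ is the curve~$C$, and $\cF_Z|_C \cong L$ for every $Z$ of degree~$r$. Then there is a line bundle $\cN$ on $C^r$ and a nonzero map
\[
\cF_0|_{C^r \times C} \to (\cN \boxtimes L)(-\Delta_1 - \cdots - \Delta_r).
\]
\end{proposition}

\begin{proof}
We restrict all sheaves to the given fiber. By induction on~$j$, we construct a line bundle $\cN_j$ on $C^j$ and, for every $Z$ of degree $r-j$, a nonzero map from $\cF_Z$ to
\[
\cL_j = (\cN_j \boxtimes L)(-\Delta_1 - \cdots - \Delta_j).
\]
The case $j = 0$ is the hypothesis. Let $\cL$ be the pullback of $\cL_{j-1}$ to $C^j \times C$. By induction we have nonzero maps $\varphi_u \colon \cA_u \to \cL$. The composition of $\delta$ with the map forgetting $x_j$ is an isomorphism $C^j \to C^{j-1} \times C$, so the maps $\beta_u = \delta^*\varphi_u \colon \cB_u \to \delta^*\cL$ are also nonzero. All of these maps are therefore surjective at the generic point, and so is
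\[
\Phi = \sum_u \varphi_u \otimes q^* \bigotimes_{w \neq u} \beta_w,
\]
which maps the middle term of (\ref{Eq:Elimination}) to $\cL \otimes q^*(\delta^*\cL)^{\otimes (|V|-1)}$.

Permuting the factors of a tensor power of a line bundle acts trivially. The restriction of $\Phi$ to $\Delta_j$ is thus the last map of (\ref{Eq:Elimination}) followed by $\bigotimes_w \beta_w$. It follows that the induced map on $\cF_Z$ vanishes along~$\Delta_j$. It is nonzero, because $\cF_Z$ agrees with the middle term away from~$\Delta_j$. We take $\cN_j$ to be the pullback of $\cN_{j-1}$ tensored with $(\delta^*\cL)^{\otimes(|V|-1)}$.
\end{proof}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $D$ have degree $d$ and rank~$r$, and let $L$ be a line bundle lifting~$D$. By Propositions~\ref{Prop:Specialization} and~\ref{Prop:Stable}, it suffices to find a lift of rank $n(g)$ with $r(E) \geq r$. If $r = -1$, or if $d > 2g-2$, then $L^{\oplus n}$ works for every~$n$, by Riemann-Roch for $C$ and for~$\Gamma$ \cite{GK08}. We may therefore assume that $0 \leq r \leq d \leq 2g-2$.

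Let $V$ consist of the points of valence at least~$3$, together with one rational point in the interior of each loop edge. The corresponding model $X$ has at most $3g-2$ components and at most $4g-3$ nodes. For each effective divisor $Z$ of degree $r$ on~$V$, let $\cF_Z$ be the sheaf given by Lemma~\ref{Lem:Base}.

We first place these data in a family of finite type. Embed $X$ by a line bundle $\cO_X(1)$ whose degree on each $X_v$ is one more than the valence of~$v$. Each line bundle $\cP$ from Lemma~\ref{Lem:Base} has bounded degree, and $\cP(1)$ is globally generated with no higher cohomology. Thus $X$ is an $R$-point of a Hilbert scheme over~$\ZZ$, each $\cP$ is an $R$-point of a Quot scheme of the universal curve, and each section is an $R$-point of the universal curve. The number of these objects and their Hilbert polynomials are bounded in terms of~$g$. Taking the fiber product, we obtain a scheme $B$ of finite type over~$\ZZ$, a projective family $\cX \to B$, and coherent sheaves $\cF_Z$ on~$\cX$, which pull back to our data along a morphism $\Spec R \to B$. Here we use that the ideal of a section commutes with base change. Only finitely many such families occur for a given~$g$, so it suffices to find a bound on the rank that depends only on the family.

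Perform the construction of Section~\ref{Sec:Elimination} over~$B$, and choose a graded module $M$ for the sheaf $\cF_0$ on $\cX^r \times \cX$. Let $H$ be the scheme parametrizing closed immersions of $\PP^1$ into fibers of~$\cX$, of degree at most that of~$\cO_X(1)$. It has finite type over~$B$. Write $\iota \colon \PP^1_H \to \cX$ for the universal map and $\pi \colon \PP^1_H \to H$ for the projection, and set
\[
P_N = R^1\pi_* \big( (\iota^* M_N)(-1) \big).
\]
The functor $R^1\pi_*$ is right exact and commutes with base change. Once $N$ exceeds the degrees of the generators of~$M$, the sheaf $M_{N+1}$ is a quotient of a sum of copies of~$M_N$, so the support of $P_{N+1}$ is contained in that of~$P_N$. Since $H$ is Noetherian, these supports stabilize. Fix $N_1$ in the stable range, large enough that (\ref{Eq:Graded}) is surjective. By generic flatness, there is an upper bound $n \geq 1$ for $h^0$ of the restrictions of $\iota^*M_{N_1}$ to the fibers of~$\pi$. Both $N_1$ and $n$ depend only on the family, and we are free to increase~$n$.

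Each component $X_v$ gives a $k$-point of~$H$. Let $F$ be the restriction of $\cF_0$ to $X_0^r \times X_v$, twisted by $p^*\cO_{\PP^1}(-1)$. By Proposition~\ref{Prop:Special} and base change, $R^1q_*F = 0$. The Leray spectral sequence for $q$ and Serre vanishing then give $H^1(F \otimes q^*\cO(N)) = 0$ for $N \gg 0$. By (\ref{Eq:Serre}) and the Leray spectral sequence for~$p$, we conclude that
\[
H^1\big(X_v, M_N|_{X_v}(-1)\big) = 0
\]
for $N \gg 0$. So our point of $H$ lies outside the support of $P_N$ for large~$N$, and hence also for $N = N_1$.

Let $\cG$ be the pullback of $M_{N_1}$ to~$X$. We have shown that $\cG|_{X_v}$ is generated by $n$ global sections for every~$v$. Let $\cU$ be the bundle of rank $n$ given by Lemma~\ref{Lem:Domination}. Then $E = L \otimes \cU_K^\vee$ is a lift of~$D$. Composing (\ref{Eq:Graded}) with the map of Proposition~\ref{Prop:Generic} verifies the hypothesis of Corollary~\ref{Cor:Criterion}, so $r(E) \geq r$.
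\end{proof}

Corollary~\ref{Cor:Loci} follows from Theorem~\ref{Thm:Main} and Propositions~\ref{Prop:Specialization} and~\ref{Prop:Stable}.

\section{Regenerating limit linear series}

In this section we prove Theorem~\ref{Thm:Regeneration}. Now $R$ is a complete discrete valuation ring with uniformizer $t$ and algebraically closed residue field, and $X$ is a regular model whose special fiber has compact type. We write $c_v \colon X_0 \to X_v$ for the retraction that contracts the other components.

We again use Corollary~\ref{Cor:Criterion}, but elimination is not available on components of positive genus. Instead we construct suitable sheaves locally on a model of $C^r$ and add them up with weights, in the manner of the regularized maximum used to patch plurisubharmonic functions.

\subsection{Effective multidegrees}

Recall from \cite{EH86} that a limit $g^r_d$ consists of a linear series $(L_v, W_v)$ of degree $d$ and rank $r$ on each component, such that the two vanishing sequences $a_0 < \cdots < a_r$ and $b_0 < \cdots < b_r$ at each node satisfy $a_i + b_{r-i} \geq d$. Since line bundles are unobstructed, there is a line bundle $L$ on $C$ with aspects~$L_v$.

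\begin{lemma}\label{Lem:Limit}
For every effective divisor $Z$ of degree $r$ on $C_{\overline K}$, the line bundle $L(-Z)$ has an extension, after a finite base change, whose restriction to each $X_v$ has a nonzero section.
\end{lemma}

\begin{proof}
Let $x$ be a point of $Z$, with reduction $\bar x \in X_0$. The aspects of $L(-x)$ are the line bundles $L_v(-c_v(\bar x))$. Let $W_v' \subset W_v$ be the hyperplane of sections that vanish at $c_v(\bar x)$ to more than the minimal order, regarded as sections of $L_v(-c_v(\bar x))$. Consider a node, and label its two sides so that $\bar x$ lies on the first. The new vanishing orders are at least $a_0, \ldots, a_{r-1}$ on the first side, and are $b_1 - 1, \ldots, b_r - 1$ on the second. So the $W_v'$ form a limit $g^{r-1}_{d-1}$.

Repeating this, we obtain nonzero sections $s_v$ of the aspects $L_v'$ of $L(-Z)$ such that $\ord_z s_v + \ord_z s_w \geq d - r$ at each node $z = X_v \cap X_w$. Choose integers $m_{z,v} \leq \ord_z s_v$ with $m_{z,v} + m_{z,w} = d-r$. Then $L(-Z)$ has an extension whose restriction to each $X_v$ is $L_v'(-\sum_z m_{z,v} z)$, and $s_v$ is a section of this restriction.
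\end{proof}

\subsection{Removing base points}

Let $R' = R[\tau]$, where $\tau^e = t$ for some $e \geq 2$. Let $S$ be a flat projective $R'$-scheme with special fiber~$S_0$, and write $S \times X$ for the product over~$R$. We say that a coherent sheaf $\cF$ on $S \times X$ is \emph{generated on components} over an open subset of $S_0$ if, for every~$v$, the map
\[
q^*q_*(\cF|_{S_0 \times X_v}) \to \cF|_{S_0 \times X_v}
\]
is surjective over that subset. This property is local on~$S_0$, and it is preserved by direct sums, tensor products, and quotients.

Let $\cM$ be a line bundle on $S \times X$. For each~$v$, let $B_v \subset S_0 \times X_v$ be the base scheme of $\cM|_{S_0 \times X_v}$ relative to~$S_0$. Let $\cJ_v$ be the ideal in $S \times X$ of the preimage of $B_v$ under $\mathrm{id} \times c_v \colon S_0 \times X_0 \to S_0 \times X_v$. We put
\[
\cM^\circ = \Big(\prod_v \cJ_v\Big) \cM.
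\]
Each $\cJ_v$ contains $\tau$, so $\cM^\circ$ and $\cM$ have the same generic fiber.

\begin{lemma}\label{Lem:BasePoints}
Suppose that, over a neighborhood of $s \in S_0$, each $\cM|_{S_0 \times X_v}$ has a section that is nonzero on every fiber. Then $\cM^\circ$ is generated on components near~$s$.
\end{lemma}

\begin{proof}
We shrink the base freely around~$s$. The sheaf $\cM^\circ$ is a quotient of $\cM \otimes \bigotimes_v \cJ_v$. It is therefore enough to show, for each~$w$, that the restrictions to $S_0 \times X_w$ of $\cM \otimes \cJ_w$, and of $\cJ_v$ for $v \neq w$, are generated by their sections.

The first of these surjects onto the subsheaf of $\cM|_{S_0 \times X_w}$ generated by its sections. The kernel is supported on $B_w$, which is finite over the base by hypothesis. So the kernel is generated by its sections and has no higher direct images, and the claim follows.

Now let $v \neq w$, and let $z$ be the node $c_v(X_w)$. Let $\mathfrak a \subset \cO_S$ be the ideal of $B_v \cap (S_0 \times z)$. At points of $S_0 \times (X_w \smallsetminus z)$, the ideal $\cJ_v$ is generated by~$\mathfrak a$, so we are done unless $z \in X_w$. In that case, let $x$ be a local equation at $z$ for the divisor $X_w \subset X$. Near $(s,z)$, the ideal $\cJ_v$ is generated by $\tau$ and by functions $f$ whose reductions are pulled back from the ideal of~$B_v$. Each such $f$ agrees on $S_0 \times X_w$ with an element $a \in \mathfrak a$, and these elements together with $\tau$ generate~$\mathfrak a$. Thus $f - a \in (\tau, x)$, and after changing $f$ by a multiple of $\tau$ we have $f - a \in (x)$.

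Along $X_w \smallsetminus z$, the function $x$ is a multiple of $t = \tau^e$. It therefore lies in $\tau \cJ_v$, which maps to zero in $\cJ_v|_{S_0 \times X_w}$. So $f$ and $a$ glue to a section of this sheaf over a neighborhood of~$s$. These sections and $\tau$ generate it.
\end{proof}

\subsection{Proof of the regeneration theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:Regeneration}]
Let $\mu$ range over the nonnegative multidegrees on $X_0$ of total degree $d - r$, and let $h$ be the number of them. Since $X_0$ has compact type, each relative Picard scheme $\Pic^\mu_{X/R}$ is projective, with generic fiber $\Pic^{d-r}(C)$ \cite[Ch.~9]{BLR90}. Normalize the Poincar\'e bundles along a section of~$X$, so that they agree on the generic fiber. Let $S$ be the closure in $X^r \times \prod_\mu \Pic^\mu_{X/R}$ of the graph of $Z \mapsto L(-Z)$. Then $S$ is integral and projective with generic fiber~$C^r$. It carries line bundles $\cM_\mu$ on $S \times X$, of multidegree~$\mu$, all with the same generic fiber
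\begin{equation}\label{Eq:Family}
(\cN \boxtimes L)(-\Delta_1 - \cdots - \Delta_r)
\end{equation}
for some line bundle $\cN$ on~$C^r$. We will blow up $S$ along several subschemes of its special fiber, keeping the same notation for the new model and for the pullbacks of sheaves and ideals.

For each $\mu$ and~$v$, there is a coherent sheaf $\cQ_{\mu,v}$ on $S_0$ such that, for every $S_0$-scheme~$T$, the sections of $\cM_\mu$ on $T \times X_v$ are the maps from the pullback of $\cQ_{\mu,v}$ to~$\cO_T$ \cite[7.7.6]{EGA3}. Surjections correspond to sections that are nonzero on every fiber. Regard these as sheaves on~$S$, and blow up all of their Fitting ideals. A matrix over a local domain whose ideals of minors are principal has a Smith normal form. So the annihilator $\fb_{\mu,v}$ of $\cQ_{\mu,v}$ is now invertible, and $\cQ_{\mu,v}$ locally surjects onto $\cO_S/\fb_{\mu,v}$. Put $\fb_\mu = \sum_v \fb_{\mu,v}$, an ideal containing~$t$.

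Every closed point of $S_0$ is the reduction of a point of $C^r(\overline K)$. By Lemma~\ref{Lem:Limit}, the zero loci of the $\fb_\mu$ therefore cover~$S_0$, so
\[
\Big(\prod_\mu \fb_\mu\Big)^m \subset (t)
\]
for some~$m \geq 1$. Base change to $R' = R[\tau]$, where $\tau^e = t$ and $e > 2mh$. Then blow up the ideals $\fb_\mu$, $\fb_\mu + (\tau)$, and $\fb_\mu + (\tau^2)$. At each point $s$ of the new special fiber, every $\fb_\mu$ is principal and is comparable under inclusion with both $(\tau)$ and $(\tau^2)$. They cannot all contain~$\tau^2$, since $\tau^{2mh} \notin (t)$. So there is some $\mu_0$ with $\fb_{\mu_0} \subset (\tau^2)$ at~$s$.

Call $\mu$ \emph{active} at $s$ if $\fb_\mu \subset (\tau)$ there. In this case each $\cQ_{\mu,v}$ surjects onto $\cO_S/(\tau)$ near~$s$, so $\cM_\mu^\circ$ is generated on components near~$s$, by Lemma~\ref{Lem:BasePoints}. The sheaves $\cM_\mu^\circ$ are coherent extensions of (\ref{Eq:Family}) without $\tau$-torsion, so there is an integer $c \geq 0$ such that $\tau^c \cM_\mu^\circ \subset \cM_{\mu'}^\circ$ for all $\mu$ and~$\mu'$. Define another such extension by
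\[
\cF = \sum_\mu \fb_\mu^{-c} \cM_\mu^\circ.
\]
If $\mu$ is not active at~$s$, then $\tau \in \fb_\mu$ there, and over a neighborhood of $s$ we have
\[
\fb_\mu^{-c}\cM_\mu^\circ \subset \tau^{-c} \cM_\mu^\circ \subset \tau^{-2c} \cM_{\mu_0}^\circ \subset \fb_{\mu_0}^{-c} \cM_{\mu_0}^\circ.
\]
Hence $\cF$ is the sum of its active terms near each point~$s$, and so it is generated on components over all of~$S_0$.

It follows that each $\cF|_{S_0 \times X_v}$ is a quotient of a finite sum of copies of $q^*\cO(-a)$ for some~$a$. Choose a graded module $M$ for~$\cF$. By (\ref{Eq:Serre}) and Serre vanishing, $M_N|_{X_v}$ is globally generated for all $v$ when $N$ is large. Apply Lemma~\ref{Lem:Domination} to $\cG = M_N$ on $X \otimes R'$, and let $U$ be the generic fiber of the resulting bundle~$\cU$. By (\ref{Eq:Graded}) and Corollary~\ref{Cor:Criterion}, the bundle $E = L \otimes U^\vee$ satisfies $r(E) \geq r$. Since $\cU$ is trivial on every component, the aspect of $E$ on $X_v$ is~$L_v^{\oplus n}$.
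\end{proof}

\end{document}
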